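# Lower resolvent bounds and the full Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyatlov and Waters bounded the scattering resolvent from below, under the real axis, using the maximal expansion rate along a trajectory that is trapped in the past and escapes in the future. Under the same hypotheses we replace their rate by one that is never larger and can be smaller. We then pass the Ehrenfest time and obtain a larger exponent involving all the Lyapunov exponents. When the trapped set is a hyperbolic closed orbit, we prove a matching upper bound in every dimension and at every depth outside a discrete set.

## 1. Results

Let $M$ be a smooth Riemannian manifold of dimension $n\ge2$, isometric to $\mathbb R^n$ outside a compact set. Let $P=-h^2\Delta+V$ with $V\in C_c^\infty(M;\mathbb R)$. Let $p=|\xi|^2+V$ and $\varphi^t=e^{tH_p}$, and fix a regular value $E>0$ of $p$. Let $R(z)$ be the continuation of $(P-z)^{-1}$ from $\operatorname{Im}z>0$ to a neighbourhood of $E$.

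Choose $R_0$ so that $P$ is the free operator on $\{|x|\ge R_0-1\}$. The sets $\{|x|\le R\}$ are understood to contain the compact part of $M$. Fix $\chi\in C_c^\infty(\{|x|<R_1\})$ equal to $1$ on $\{|x|\le R_0+3\}$. A point *escapes* if its forward orbit enters
$$\Omega=\{|x|>R_1+2,\ x\cdot\xi>0\}.$$
Throughout, $\gamma\subset p^{-1}(E)$ is a trajectory trapped in the past. We parametrize it so that $\gamma((-\infty,0])$ lies over $\{|x|\le R_0-1\}$.

For $\kappa>0$ put
$$z=E+h\zeta,\qquad |\operatorname{Re}\zeta|\le1,\quad \operatorname{Im}\zeta=-\kappa,\qquad \mathcal N=h\|\chi R(z)\chi\|_{L^2\to L^2},$$
$$\Sigma_-(\kappa)=\liminf_{h\to0}\inf_\zeta\frac{\log\mathcal N}{\log(1/h)},\qquad \Sigma_+(\kappa)=\limsup_{h\to0}\sup_\zeta\frac{\log\mathcal N}{\log(1/h)}.$$
Thus $\Sigma_-\ge\sigma$ means that $\|\chi R(z)\chi\|\ge h^{-1-\sigma+o(1)}$ at every such $z$.

### Previous results

Let $\lambda_{\max}$ be the infimum of those $\lambda>0$ for which $\|d\varphi^t(\gamma(s))\|\le C_\lambda e^{\lambda|t|}$ whenever $s,s+t\le0$. If $\gamma$ escapes, Dyatlov and Waters [DW] proved that
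$$\mathcal N\ge c_\beta h^{-\kappa\beta}\qquad\text{whenever }\beta\lambda_{\max}<1.$$
They take $z=(\sqrt E-ih\nu)^2$, so that $\kappa=2\sqrt E\nu$. To my knowledge, their exponent $\kappa/\lambda_{\max}$ has not been improved.

On the real axis there are logarithmic lower bounds for general trapping [BBR] and exponential ones for stable trapping [DDZ]. Polynomial upper bounds for normally hyperbolic trapping are proved in [NZ]. Explicit powers are given in [D] when there is only one unstable direction. The resonances generated by a hyperbolic closed orbit were located in [GS] in the analytic category.

### New results

Define
$$\ell(\gamma)=\liminf_{m\to\infty}\ \limsup_{T\to\infty}\ \frac1T\sum_{i=1}^m\log\big\|d\varphi^{T/m}(\gamma(-iT/m))\big\|.$$
Clearly $0\le\ell\le\lambda_{\max}$.

**Theorem 1.** *If $\gamma$ escapes, then $\Sigma_-(\kappa)\ge\kappa/\ell(\gamma)$.*

Call $\gamma$ *regular* if every singular value of $d\varphi^{-t}(\gamma(0))$ has an exact exponential growth rate as $t\to+\infty$. These rates are $\pm\lambda_j$, where
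$$\lambda_1\ge\dots\ge\lambda_{n-1}\ge\lambda_n=0.$$
Closed orbits are regular, and so is almost every orbit for any invariant probability measure on the trapped set. A trajectory that converges exponentially in the past to a regular one is regular, with the same exponents [R, Theorem 4.1].

For regular $\gamma$ we have $\ell=\lambda_1$ (see §3). By contrast, $\lambda_{\max}$ is at least the top exponent of every closed orbit in the backward limit set of $\gamma$.

The main result involves the function
$$\boxed{\ \sigma(\kappa,\beta)=\kappa\beta-\frac12\sum_{j=1}^{n-1}(\lambda_j\beta-1)_+\ }$$
and the following condition. It says that trajectories starting very near $\gamma$ escape soon after they separate from $\gamma$.

> $(H_\beta)$ For every $\theta>0$ there is $\varepsilon_0>0$ such that, for all large $T$, the following holds. If $d(\rho,\gamma(-T))\le e^{-T/\beta}$, $0\le t\le T$ and $d(\varphi^t\rho,\gamma(t-T))\ge e^{-\varepsilon_0T}$, then $\varphi^{t+\theta T}\rho\in\Omega$.

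The condition becomes weaker as $\beta$ decreases.

**Theorem 2.** *If $\gamma$ is regular, escapes and satisfies $(H_\beta)$, then $\Sigma_-(\kappa)\ge\sigma(\kappa,\beta)$ for all $\kappa>0$.*

For $a>0$ put
$$W^a(\rho_0)=\{\rho:\ d(\varphi^{-t}\rho,\varphi^{-t}\rho_0)=O(e^{-at})\text{ as }t\to+\infty\}.$$
For a set $\Gamma$, put $W^a(\Gamma)=\bigcup_{\rho_0\in\Gamma}W^a(\rho_0)$. Lemma 10 gives a geometric criterion for $(H_\beta)$ in terms of these sets, with the following consequence.

**Corollary 3.** *Let $\Gamma\subset p^{-1}(E)$ be a closed orbit and $\lambda_k>0$ one of its exponents. Suppose that, for some $a_0\in(0,\lambda_k)$, every point of $W^{a_0}(\Gamma)\setminus\Gamma$ escapes. Then $\Sigma_-(\kappa)\ge\sigma(\kappa,\beta)$ for all $0<\beta\le1/\lambda_k$.*

Here $\Gamma$ need be neither hyperbolic nor isolated in the trapped set. When it is hyperbolic and is the whole trapped set, the bound is exact.

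**Theorem 4.** *Suppose that the trapped set at energy $E$ is a single hyperbolic closed orbit. Suppose that $\kappa$ is none of the numbers $\kappa_\alpha=\sum_{j<n}\lambda_j(\alpha_j+\frac12)$, $\alpha\in\mathbb N_0^{n-1}$. Then*
$$\Sigma_-(\kappa)=\Sigma_+(\kappa)=\max_{1\le k\le n-1}\frac1{\lambda_k}\Big(\kappa-\frac12\sum_{j<k}(\lambda_j-\lambda_k)\Big).$$

The bound of [DW] is the term $k=1$. If the positive exponents are not all equal and $\lambda_1$ has multiplicity $m$, the maximum is strictly larger for every $\kappa>m\lambda_1/2$. This range begins inside the first resonance-free strip. For $n=3$ the exact exponent is
$$\max\Big\{\frac\kappa{\lambda_1},\ \frac12+\frac{\kappa-\lambda_1/2}{\lambda_2}\Big\}.$$
Theorem 4 also shows that $(H_\beta)$ cannot be dropped from Theorem 2. For large nonexceptional $\kappa$, the conclusion fails for every $\beta>1/\lambda_{n-1}$.

For bounds on a whole strip, no escape hypothesis is needed.

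**Theorem 5.** *Let $\gamma$ be regular, escaping or not. Suppose that $\|\chi R(z)\chi\|\le Ch^{-1-s_0}$, with $s_0\ge0$, on $\{|\operatorname{Re}z-E|\le c,\ -\kappa h\le\operatorname{Im}z\le0\}$. Then $s_0\ge\sigma(\kappa,\beta)$ whenever $\beta>0$ and $\beta\lambda_1\le2$. In particular $\lambda_1>0$ and*
$$s_0\ge\max\Big\{\frac\kappa{\lambda_1},\ \frac{2\kappa}{\lambda_1}-\frac{n-1}2\Big\}.$$

By [DW, §1.1], wave decay at rate $e^{-\nu t}$ with a loss of $s_0$ derivatives implies this hypothesis for $V=0$, $E=1$ and any $\kappa<2\nu$. So Theorem 5 at least doubles the slope in $\nu$ of their lower bound on the loss.

### Method

We show that along a regular trajectory the quantum flow is conjugate to a linear dilation, in a tube of radius $h^\epsilon$ and for any logarithmic time. This is a non-stationary normal form, in the spirit of Faure's work [F] on two-dimensional Anosov maps, which builds on DeLatte. On a time interval of logarithmic length, even the resonant terms can be removed.

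We then use a beam that is allowed to leak out of the tube in the fast directions. The leak accounts for the sum in $\sigma$. Related states, spread along isotropic unstable manifolds, are studied in [T]. Centring the beam in the middle of the time interval is an idea of [DW].

## 2. Semiclassical tools

We use the standard calculus [Z]. Put $U(t)=e^{-it(P-E)/h}$. All times are $O(\log(1/h))$, and $h$ is small. Our estimates are uniform in $\zeta$, so by continuity we may assume that $z$ is not a pole.

For $0\le\mu<1/2$, the class $S_\mu$ consists of symbols with $\partial^\alpha a=O(h^{-\mu|\alpha|})$, supported where $|\xi|\le C$ and $|x|\le C\log(1/h)$. We quantize using a finite atlas in which the Euclidean end is one chart, with $\operatorname{Op}(1)=I$.

An $L^2$-bounded family $w$ is *carried by* a set $S$ if $w=\operatorname{Op}(a)w+O(h^\infty)$ for some such symbol $a$ supported in $S$. Families carried by disjoint sets have inner product $O(h^\infty)$. We write $S(r)$ for the $r$-neighbourhood of $S$.

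Fix a large $L$ such that the first two derivatives of $\varphi^t$ are $O(e^{L|t|})$ at the bounded energies considered.

**Lemma 6.** *Suppose that $w$ is carried by $S$, that $\mu<1/2$, and that $e^{L|t|}h^\mu\le1$. Then $U(t)w$ is carried by $(\varphi^tS)(Ce^{L|t|}h^\mu)$.*

*Proof.* We argue as in [DW, §4.1], say for $t\ge0$. Let $r_j=e^{Lj}h^\mu$. Choose $a_j$, bounded in $S_\mu$, equal to $1$ on $(\varphi^jS)(r_j/2)$ and supported in $(\varphi^jS)(r_j)$. For $L$ large, $a_{j+1}=1$ near $\varphi^1(\operatorname{supp}a_j)$. Apply Egorov's theorem one time unit at a time. Since $U$ is unitary, the $O(\log(1/h))$ errors simply add. ∎

We need two standard facts about the Euclidean end. Let $R\ge R_0$.

**(E1)** If $w$ is carried by $S$ and $\varphi^{\pm s}S\subset\{|x|\ge R+1\}$ for $0\le s\le t$, then $U(\pm t)w=O(h^\infty)$ on $\{|x|\le R\}$.

For the free propagator this follows from the exact Egorov theorem. Duhamel's formula transfers it to $U$.

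**(E2)** Let $u=hR(z)f$ with $\operatorname{supp}f\subset\{|x|\le R\}$, and put $\|u\|_*=\|u\|_{L^2(|x|\le R+1)}$. On every fixed compact set, the $L^2$ norm of $u$ is $O(\|u\|_*)$. Moreover, $\|\operatorname{Op}(a)u\|=O(h^\infty)\|u\|_*$ for each fixed $a\in C_c^\infty(\{\xi\neq0\})$ such that backward rays from $\operatorname{supp}a$ avoid $\{|x|\le R+1\}$.

To see this, take $\chi_0\in C_c^\infty(\{|x|<R+1\})$ equal to $1$ near $\{|x|\le R\}$. Then $(1-\chi_0)u=-R^0(z)[P,\chi_0]u$, where $R^0$ is the free resolvent. The cut-off free resolvent is $O(h^{-1})$ and propagates wavefront sets only forward (see [DZ] and [DW, §5]).

**Lemma 7.** *Let $f,g$ be carried by $\{|x|\le R_0,\ |p-E|\le E/2\}$. If $e^{\kappa T'}\|\chi U(T')f\|=O(1)$, then*
$$\Big|\int_0^{T'}e^{it\zeta}\langle U(t)f,g\rangle\,dt\Big|\le C\mathcal N+O(h^\infty).$$

*Proof.* We may assume that $\operatorname{supp}g\subset\{|x|\le R_0\}$. Put $u=h\overline{R(z)\bar g}$. Then $(P-\bar z)u=hg$ and $\|\chi u\|\le C\mathcal N$. Take $\chi_1\in C_c^\infty(\{|x|<R_0+3\})$ equal to $1$ on $\{|x|\le R_0+2\}$. We have
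$$\frac d{dt}\Big(e^{it\zeta}\langle U(t)f,\chi_1u\rangle\Big)=-ie^{it\zeta}\big\langle U(t)f,\ g+h^{-1}[P,\chi_1]u\big\rangle.$$

The function $U(t)f$ stays localized at energies near $[E/2,3E/2]$. At each point with such an energy over $\operatorname{supp}d\chi_1$, either the backward or the forward ray avoids $\{|x|\le R_0+1\}$.

- In the first case, $U(t)f$ is microlocally $O(h^\infty)$ there, by the adjoint of (E1).
- In the second case, $u$ is microlocally $O(h^\infty)\mathcal N$ there, by (E2) and complex conjugation.

By a partition of unity, the commutator contributes $O(h^\infty)\mathcal N$. Now integrate over $[0,T']$. ∎

## 3. Linearization along a trajectory

Put
$$q_0=\sum_j\lambda_jx_j\xi_j,\qquad A=\frac12\sum_j\lambda_j(x_jD_{x_j}+D_{x_j}x_j),$$
where $\lambda_n=0$. Let $e_n$ be the unit vector in the $x_n$ direction. The unitary group $e^{-itA}$ dilates $x_j$ by the factor $e^{\lambda_jt}$.

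Consider an orbit segment $\gamma(J)\subset p^{-1}(E)$ over $\{|x|\le R_0-1\}$, possibly depending on $h$, with $|J|=O(\log(1/h))$. A *tame frame* is a family of linear symplectic maps $F_t:\mathbb R^{2n}\to T_{\gamma(t)}T^*M$ such that
$$d\varphi^sF_t=F_{t+s}e^{sH_{q_0}},\qquad F_te_n=H_p,\qquad \sup_{t\in J}\|F_t\|\le h^{-o(1)}.$$

**A regular trajectory has a tame frame on $[-C\log(1/h),0]$.** Write $B_t=d\varphi^{-t}(\gamma(0))$ in orthonormal symplectic frames. By [R, Proposition 1.3], $(B_t^*B_t)^{1/2t}$ converges. Let $E_\lambda$ be the eigenspace of the limit for the eigenvalue $e^\lambda$. The same proposition says that $B_tv$ grows at the largest rate $\lambda$ for which $v$ has a nonzero component in $E_\lambda$.

The limit is symplectic, so $\omega(E_\lambda,E_{\lambda'})=0$ unless $\lambda+\lambda'=0$. Hence there is a symplectic basis of eigenvectors.

The vector $H_p$ has rate $0$. So $H_p=v_0+v_-$ with $0\ne v_0\in E_0$ and $v_-\in\bigoplus_{\lambda<0}E_\lambda$. Take $v_0$ as the $n$-th basis vector, and choose $b\in E_0$ with $\omega(v_0,b)=1$. The map
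$$v\mapsto v+\omega(v,b)v_-+\omega(v,v_-)b$$
is symplectic, sends $v_0$ to $H_p$, and increases no growth rate. Applying it to the basis gives $F_0$, and $F_t=d\varphi^tF_0e^{-tH_{q_0}}$ has norm $e^{o(|t|)}$ as $t\to-\infty$. This also shows that $\ell=\lambda_1$.

For a closed orbit, the generalized eigenspaces of the monodromy give frames of polynomial growth in both time directions.

**Proposition 8.** *Let $F_t$, $t\in J$, be a tame frame. Fix $\epsilon\in(0,\frac1{10})$ and $N$. Put*
$$\delta=h^\epsilon,\qquad \hbar=h/\delta^2,\qquad \mathcal B=(-5,5)^{2n},\qquad b^w=b^w(x,\hbar D).$$
*There are embeddings $\Phi_t:\mathcal B\to T^*M$ and contractions $W_t:L^2(\mathbb R^n)\to L^2(\{|x|\le R_0\})$ with the following properties, uniformly in $t\in J$.*

*(a) In uniformly smooth coordinates centred at $\gamma(t)$ we have $\Phi_t=\delta F_t\circ\Theta_t$, where $\Theta_t(0)=0$ and $\Theta_t=\mathrm{Id}+O(\delta^{1/2})$ in $C^\infty$. In particular*
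$$\delta^{3/2}|X-Y|\le d(\Phi_tX,\Phi_tY)\le\delta^{1/2}|X-Y|.$$

*(b) As long as the model trajectories stay in $\mathcal B$, and $t+s\in J$ in the first formula,*
$$\varphi^s\Phi_t(X)=\Phi_{t+s}(e^{sH_{q_0}}X)+O(h^N),\qquad \varphi^{\delta s}\Phi_t(X)=\Phi_t(X+se_n)+O(h^N).$$

*(c) If $b\in S_\mu$ is supported in $\mathcal B$ and $\mu+2\epsilon<1/2$, then*
$$W_t^*W_tb^w=b^w+O(h^\infty),\qquad W_tb^wW_t^*=\operatorname{Op}(\tilde b)+O(h^\infty).$$
*Here $\tilde b\in S_{\mu+2\epsilon}$ is supported in $\Phi_t(\operatorname{supp}b)$ and equals $1$ on $\Phi_t(\operatorname{int}\{b=1\})$.*

*(d) For fixed $b\in C_c^\infty(\mathcal B)$, in operator norm,*
$$\big((D_tW_t)+h^{-1}(P-E)W_t-W_tA\big)b^w=O(h^N),$$
$$\big(h^{-1}(P-E)W_t-\delta^{-1}W_tD_{x_n}\big)b^w=O(h^N).$$

*Proof.* Call a function of $t\in J$ *tame* if it and each of its derivatives are $O(h^{-c})$ for every $c>0$.

**Step 1: the linear part.** Use normal coordinates centred at the base point of $\gamma(t)$, defined by a parallel frame, and identify $L^2$ spaces by half-densities. Conjugate by $e^{i(\xi(t)\cdot x+S(t))/h}$ to move $\gamma(t)$ to the origin. Then $P-E$ and $hD_t+P-E$ become
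$$p_t^w(x,hD)\qquad\text{and}\qquad hD_t+q_t^w(x,hD).$$
The symbols are real, uniformly smooth, and polynomial in $(\xi,h)$, with no term of order $h^1$.

The principal part of $q_t$ generates $\varphi^t$ in the moving coordinates. Since the origin is a trajectory, its differential vanishes there. We choose $S$ so that its value vanishes there too.

Next conjugate by a smooth family of metaplectic operators quantizing $F_t$. This composes both symbols with $F_t$ and adds a quadratic form to $q_t$. The entries of $F_t^{\pm1}$ are tame, because $F_t$ is symplectic and solves a linear equation with uniformly smooth coefficients.

Give $x,\xi$ weight $1$ and $h$ weight $2$, and write $O_m$ for terms of weight at least $m$. The defining properties of the frame give
$$q_t=q_0+O_3,\qquad p_t=\xi_n+O_2,$$
with tame Taylor coefficients. Here the explicit $h$ is treated as a formal variable, and $q_0$ always denotes the quadratic form above.

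**Step 2: formal normal form.** Let $G_t$ be a real polynomial in $(x,\xi,h)$, homogeneous of weight $m\ge3$, with tame coefficients. Formal conjugation $Z\mapsto e^{iG^w/h}Ze^{-iG^w/h}$ changes the symbols by
$$p_t\mapsto p_t-\partial_{x_n}G+O_m,\qquad q_t\mapsto q_t-(\partial_t+H_{q_0})G+O_{m+1}.$$

Fix a large $K$. Taking antiderivatives in $x_n$ for $m=3,\dots,K+1$, we first arrange that $p_t=\xi_n+O_{K+1}$. The two operators commute, so $\partial_tp_t+\{q_t,p_t\}_{\rm Moyal}=0$. It follows that the terms of $q_t$ of weight at most $K$ do not depend on $x_n$.

We remove these terms for $m=3,\dots,K$, using generators independent of $x_n$. Such generators preserve the form of $p_t$. To remove a monomial $r(t)x^\alpha\xi^{\alpha'}h^j$, we must solve
$$\dot c+\big(\lambda\cdot(\alpha-\alpha')\big)c=r.$$
Integrate from the left end of $J$ if $\lambda\cdot(\alpha-\alpha')\ge0$, and from the right end otherwise. Then $|c|\le|J|\sup|r|$, and by the equation $c$ is tame. No non-resonance condition is needed.

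After finitely many conjugations, with generators $G_1,\dots,G_I$, we have
$$q_t=q_0+O_{K+1},\qquad p_t=\xi_n+O_{K+1}.\tag{1}$$

**Step 3: realization.** Let $W_t^0$ be the unitary dilation $v\mapsto\delta^{-n/2}v(x/\delta)$ followed by the transformations of Step 1, with a fixed cutoff to the coordinate patch. The dilation turns $a^w(x,hD)$ into $a^w(\delta x,\delta\hbar D)$. Bounded sets in the new variables correspond to $O(\delta^{1/2})$-neighbourhoods of $\gamma(t)$. On them the cutoff therefore causes only $O(h^\infty)$ errors.

Take $\vartheta\in C_c^\infty(\mathbb R^{2n})$ equal to $1$ near $\overline{\mathcal B}$. Set
$$\widetilde G_i(X)=\vartheta(X)\,\delta^{-2}G_i(\delta X;\delta^2\hbar),\qquad W_t=W_t^0\,e^{-i\widetilde G_1^w/\hbar}\cdots e^{-i\widetilde G_I^w/\hbar}.$$
Since $G_i$ has weight at least $3$, the symbol $\widetilde G_i$ is $O(\delta^{1/2})$ with all derivatives in $(t,X)$. Let $\Theta_t$ be the corresponding composition of the time-one Hamiltonian flows of $\widetilde G_i|_{\hbar=0}$. This gives (a).

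Part (c) follows from Egorov's theorem for these finitely many bounded-time flows, exact metaplectic covariance, and coordinate invariance of the calculus in $S_{\mu+2\epsilon}$.

For (d), cut off the rescaled symbols $\delta^{-2}q_t(\delta X;\delta^2\hbar)$ and $\delta^{-1}p_t(\delta X;\delta^2\hbar)$ outside a neighbourhood of $\operatorname{supp}\vartheta$. Expand each conjugation $e^{is\widetilde G^w/\hbar}Ze^{-is\widetilde G^w/\hbar}$ by Taylor's formula in $s$. The $j$-fold bracket $(i\hbar^{-1}\operatorname{ad}_{\widetilde G^w})^jZ$ has symbol $O(\delta^{j/2})$ for $j\ge1$. By unitarity, the remainder of order $j$ has norm $O(\delta^{j/2})$.

Near $\overline{\mathcal B}$, the resulting finite expansions agree with those of Step 2. By (1), the conjugated symbols there are $q_0+O(\delta^{K-2})$ and $\xi_n+O(\delta^{K-2})$. For $K$ large this gives (d).

The same computation at $\hbar=0$ shows that, in the charts $\Phi_t$, the vector fields generating the flows in (b) are $H_{q_0}+O(\delta^{K-2})$ and $e_n+O(\delta^{K-2})$. Gronwall's inequality on $J$ loses a power of $h$ that is independent of $K$. Taking $K$ larger gives (b). ∎

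### Model packets

Fix $0\le\phi\in C_c^\infty((-1,1))$ with $\phi(0)>0$ and $\|\phi\|=1$. For widths $\mathbf w=(w_1,\dots,w_n)$ put
$$\phi_{\mathbf w}(x)=\prod_jw_j^{-1/2}\phi(x_j/w_j).$$
The operator $e^{-itA}$ multiplies $w_j$ by $e^{\lambda_jt}$.

We always have $w_j\ge h^{1-3\epsilon}$. The $\hbar$-Fourier transform of $\phi_{\mathbf w}$, or of its product with a fixed smooth cutoff, is then $O(h^\infty)$ outside the box
$$|\xi_j|\le h^{1-5\epsilon/2}/\min(w_j,1),\qquad j=1,\dots,n.\tag{2}$$
The sides of this box are $o(1)$. So (d) applies to these functions as long as they are supported in $[-4,4]^n$.

Suppose moreover that the product of the support and the box (2) lies within $o(h^\mu)$ of a set $S$, where $\mu+2\epsilon<1/2$. Then, by (a) and (c), the image of the function under $W_t$ is carried by $(\Phi_tS)(h^\mu)$.

## 4. Proof of Theorem 1

An escaping $\gamma$ is not periodic, and its backward limit points are trapped. Hence
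$$d(\gamma(t),\gamma(s))\ge c\min(1,|t-s|)\qquad(|s|\le1,\ t\in\mathbb R).\tag{3}$$

Fix $\beta>0$ and $\ell'>\ell$ with $\beta\ell'<1$. Put $T=\beta\log(1/h)$. Take $\epsilon$ so small that $\beta\ell'/2+10\epsilon<1/2$. Choose $m$ so large that $e^{LT/m}\le\delta^{-1/2}$ and, for small $h$,
$$\prod_{i=1}^ma_i\le e^{\ell'T},\qquad\text{where }a_i=\|d\varphi^{T/m}(\gamma(-iT/m))\|.$$
Since $c\le a_i\le C\delta^{-1/2}$, there is an index $i_*$ for which both $\prod_{i\le i_*}a_i$ and $\prod_{i>i_*}a_i$ are at most $C\delta^{-1/2}e^{\ell'T/2}$. Put $t_*=-i_*T/m$.

Apply Proposition 8 on $[t_*-1,t_*]$, with all $\lambda_j$ replaced by $0$ and with a bounded frame. This requires no regularity. Let
$$w=W_{t_*}\phi_{\mathbf w},\qquad \mathbf w=(h^{1/2},\dots,h^{1/2},1).$$
Write $I_t=\gamma([t-\delta,t+\delta])$. By (2) and (b), $w$ is carried by $I_{t_*}(2h^{1/2-3\epsilon})$.

We propagate $w$ forward and backward in blocks of length $T/m$. Within distance $O(\delta)$ of the relevant endpoint of the $i$-th block,
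$$\|d\varphi^{\pm T/m}\|\le Ca_i+C\delta e^{LT/m}\le C'a_i.$$
Here we used that a symplectic matrix and its inverse have comparable norms. By Lemma 6 with $\mu=1/2-\epsilon$, crossing this block multiplies the radius of the carrying neighbourhood by at most $Ca_i$. An incomplete block costs at most $C\delta^{-1/2}$.

Consequently, for any fixed $t_1$ and all $t\in[-T,t_1]$, the function $U(t-t_*)w$ is carried by $I_t(r)$ with
$$r=C_mh^{1/2-\beta\ell'/2-4\epsilon}\le\delta^2.$$

Choose $t_1$ with $\gamma(t_1)\in\Omega$. Apply Lemma 7 with $f=U(-T-t_*)w$, $g=U(-t_*)w$ and $T'=T+t_1$. By (3), $\langle U(T+t)f,g\rangle=O(h^\infty)$ for $|t|\ge3\delta$. For $|t|\le3\delta$, parts (c) and (d) give
$$\langle U(T+t)f,g\rangle=\langle U(t)w,w\rangle=\int\phi(x-t/\delta)\phi(x)\,dx+O(h^N).$$
The last integral is nonnegative, and $e^{it\zeta}=1+o(1)$ on this range. Hence $\mathcal N\ge c\delta e^{\kappa T}=ch^{\epsilon-\kappa\beta}$. Let $\epsilon\to0$ and then $\beta\to1/\ell$. ∎

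## 5. Proof of Theorem 2

We first show that the escape condition prevents $\gamma$ from being almost periodic. This will rule out cancellations.

**Lemma 9.** *Suppose that $\gamma$ escapes and satisfies $(H_{\beta_0})$, and let $a>1/\beta_0$. There is $c_0>0$ such that, for large $T$,*
$$d(\gamma(-T-s),\gamma(-T))>e^{-aT}\qquad\text{for all }s\ge e^{-c_0T}.$$

*Proof.* Take $c_0<1/2$ with $(L+2)c_0<a-1/\beta_0$. Suppose that the inequality fails for some $s$. Put $m=\lfloor c_0T/s\rfloor$ and $T'=T-ms\ge T/2$. Apply $\varphi^{is}$ for $0\le i\le m$ and use the triangle inequality:
$$d(\gamma(-T-s),\gamma(-T'))\le C(m+1)e^{(Lc_0-a)T}\le e^{-T'/\beta_0}.$$

Let $\rho=\gamma(-T-s)$. Then $\varphi^{T'}\rho=\gamma(-(m+1)s)$, and $(m+1)s\ge c_0T$. By (3), this point is a fixed distance away from $\gamma(0)$. Condition $(H_{\beta_0})$ with $\theta=c_0$ now gives $\gamma(c_0T'-(m+1)s)\in\Omega$. This is impossible, since the time is nonpositive. ∎

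Assume $(H_{\beta_0})$. By continuity of $\sigma$, it suffices to prove the bound for $\beta<\beta_0$ such that $\beta\lambda_j\ne1$ for all $j$.

Let $k$ be the number of indices with $\beta\lambda_j>1$. If $k=0$, Theorem 1 applies, so assume $k\ge1$. Fix $a\in(1/\beta_0,\lambda_k)$, and take $c_0$ from Lemma 9.

Choose small constants in the order $\eta\gg\theta\gg\epsilon>0$, each sufficiently small in terms of the previous ones. Then choose $N$ large. Put $T=\beta\log(1/h)$ and apply Proposition 8 on $[-T,0]$.

**Step 1: the beam.** Define $\mathbf w(t)$ by
$$w_j(t)=\begin{cases}h^{1-3\epsilon}e^{\lambda_j(t+T)},&j\le k,\\ h^{1/2}e^{\lambda_j(t+T/2)},&k<j<n,\\ h^{2\eta},&j=n.\end{cases}\tag{4}$$
For $k<j<n$ we have $\beta\lambda_j<1$. Hence $h^{1-3\eta}\le w_j(t)\le h^{3\eta}$ on $[-T,0]$.

Write $x'=(x_1,\dots,x_k)$. Take $\vartheta\in C_c^\infty((-2,2)^k;[0,1])$ equal to $1$ on $[-1,1]^k$. Put
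$$v(t)=\vartheta(x')\phi_{\mathbf w(t)},\qquad r(t)=(D_t+A)v(t)=[A,\vartheta]\phi_{\mathbf w(t)},\qquad f=W_{-T}v(-T).$$
All three are bounded in $L^2$. By (d) and Duhamel's formula, for $-T\le t\le0$,
$$U(T+t)f=W_tv(t)-i\int_{-T}^tU(t-s)W_sr(s)\,ds+O(h^{N-1}).\tag{5}$$

Call $s\in[-T,0]$ *late* if $w_1(s)\ge1$, that is, if $s+T\ge(1-3\epsilon)\lambda_1^{-1}\log(1/h)$. The time $0$ is late, and $r(s)=0$ unless $s$ is late. At late times all widths are at least $h^{1-3\eta}$, so (2) confines the frequencies to $|\xi_j|\le h^{2\eta}$.

Define
$$D=\{(x',0;0):|x'|_\infty\le2\},\qquad D_s=\{X\in D:\ |x'|_\infty\ge1,\ |x_j|\le w_j(s)\text{ for }j\le k\}.$$
Then $W_0v(0)$ is carried by $(\Phi_0D)(h^\eta)$, and $W_sr(s)$ is carried by $(\Phi_sD_s)(h^\eta)$. By Lemma 6, for $|\tau|\le\theta T$,
$$\begin{aligned}U(\tau)W_0v(0)&\ \text{ is carried by }(\varphi^\tau\Phi_0D)(h^{\eta/2}),\\ U(\tau)W_sr(s)&\ \text{ is carried by }(\varphi^\tau\Phi_sD_s)(h^{\eta/2}).\end{aligned}\tag{6}$$

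**Step 2: everything escapes.** Let $X\in D_s$ and $\rho=\Phi_{-T}(e^{-(s+T)H_{q_0}}X)$. By (a) and (b),
$$d(\rho,\gamma(-T))\le h^{1-3\epsilon}\le e^{-T/\beta_0},\qquad \varphi^{s+T}\rho=\Phi_s(X)+O(h^N).$$
Moreover $d(\varphi^{s+T}\rho,\gamma(s))\ge\delta^2=e^{-2\epsilon T/\beta}$. Since $\epsilon$ is small in terms of $\theta$, condition $(H_{\beta_0})$ shows that $\varphi^{\theta T}\Phi_s(X)$ is within $O(h^{N-1})$ of $\Omega$. By (6) and (E1),
$$\chi U(\tau)W_sr(s)=O(h^\infty)\qquad(\theta T\le\tau\le2T).\tag{7}$$

The set $\Phi_0D$ shrinks to $\gamma(0)$, so it escapes in bounded time. Now (5), (6) and (7) give $\chi U(T+\theta T)f=O(h^{N-1})$. For $N$ large, Lemma 7 therefore applies with $T'=T+\theta T$.

**Step 3: the leaked waves miss $\gamma(0)$.** We claim that, if $s$ is late, $X\in D$ and $|\tau|\le\theta T$, then
$$d(\varphi^\tau\Phi_s(X),\gamma(0))\le2h^{\eta/2}\quad\Longrightarrow\quad|s+\tau|\le\delta^3\ \text{ and }\ |x'|_\infty<1.\tag{8}$$

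Put $T_1=\frac\eta{8L}\log(1/h)$. Since $s$ is late, $s-T_1\ge-T$. Applying $\varphi^{-\tau-T_1}$ to the hypothesis of (8) gives
$$d(\varphi^{-T_1}\Phi_s(X),\gamma(-\tau-T_1))\le h^{\eta/4}=e^{-2LT_1}.$$
On the other hand, (a) and (b) give
$$d(\varphi^{-T_1}\Phi_s(X),\gamma(s-T_1))\le e^{-\lambda_kT_1}.$$

Let $T_2=\min(T_1-s,T_1+\tau)$, so that $|T_2-T_1|\le\theta T$. Since $a<\lambda_k$ and $\theta\ll\eta$,
$$d(\gamma(s-T_1),\gamma(-\tau-T_1))\le2e^{-\lambda_kT_1}\le e^{-aT_2}.$$
Lemma 9 yields $|s+\tau|\le e^{-c_0T_2}$, which is at most $\delta^3$ because $\epsilon\ll\eta$. It follows that
$$d(\Phi_s(X),\gamma(s))\le d(\Phi_s(X),\gamma(-\tau))+C\delta^3\le h^{\eta/4}+C\delta^3<\delta^{3/2}.$$
By (a), $|X|<1$. This proves (8).

**Step 4: the pairing.** Let $g=W_0\phi_{\mathbf w'}$, where $w_j'=h^{2\eta}$ for $j\le k$ and $w_j'=w_j(0)$ for $j>k$. Then $g$ is carried by the ball of radius $h^\eta$ about $\gamma(0)$.

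By (6), (7) and (8),
$$\langle U(\tau)W_sr(s),g\rangle=O(h^\infty)\qquad(-1\le\tau\le2T).$$
For $t\le-1$ we also have $\langle W_tv(t),g\rangle=O(h^\infty)$, by (3).

Use (5) for $t\le-1$. For $t\ge-1$, apply $U(t)$ to (5) at time $0$. Using (6) and (8) once more, with $s=0$, we obtain
$$\int_{-T}^{\theta T}e^{it\zeta}\langle U(T+t)f,g\rangle\,dt=\int_{|t|\le\delta^3}e^{it\zeta}\langle U(t)W_0v(0),g\rangle\,dt+O(h^{N-2}).$$

By (c) and (d), the inner product on the right equals
$$\langle v(0)(\cdot-te_n/\delta),\phi_{\mathbf w'}\rangle+O(h^N).$$
The main term is nonnegative and is supported in $|t|\le2\delta h^{2\eta}\le\delta^3$. Its integral in $t$ is at least
$$c\,\delta h^{2\eta}\prod_{j\le k}\Big(\frac{h^{2\eta}}{w_j(0)}\Big)^{1/2}\ge h^{C\eta}\prod_{j\le k}h^{(\lambda_j\beta-1)/2},$$
where $C$ depends only on $n$.

Since $|e^{iT\zeta}|=h^{-\kappa\beta}$, Lemma 7 gives $\mathcal N\ge ch^{-\sigma(\kappa,\beta)+C\eta}$. Let $\eta\to0$. ∎

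## 6. A criterion for $(H_\beta)$

Say that $\gamma$ has a *dichotomy at rate $a>0$* if there is an invariant splitting $T_{\gamma(t)}T^*M=E_t'\oplus E_t''$ for $t\le0$, with bounded projections, such that for some $c\in(0,a/3)$,
$$\|d\varphi^{-s}|_{E'_t}\|\le Ce^{-(a+3c)s},\qquad\|d\varphi^s|_{E''_{t-s}}\|\le Ce^{(a-3c)s}\qquad(t\le0\le s).$$

**Lemma 10.** *Suppose that $\gamma$ escapes and has a dichotomy at rate $a$. Suppose also that, for every $\rho_0$ in the closure of $\gamma((-\infty,0])$, every point of $W^a(\rho_0)\setminus\{\rho_0\}$ escapes. Then $(H_{1/a})$ holds.*

*Proof.* Let $d(\rho,\gamma(-T))\le e^{-aT}$. Write $\varphi^t\rho=\exp_{\gamma(t-T)}(v'+v'')$ and $|v|=\max(|v'|,|v''|)$. In uniformly equivalent adapted norms, one time step gives
$$|v'_{\rm new}|\ge e^{a+2c}|v'|-C|v|^2,\qquad|v''_{\rm new}|\le e^{a-2c}|v''|+C|v|^2.$$

Fix a small $r_0$. While $|v|\le r_0$, the cone $\{|v'|\ge|v''|\}$ is preserved, and inside it $|v|$ grows by a factor of at least $e^a$ per step. Before the orbit enters the cone, $|v|\le Ce^{-aT+(a-c)t}\le Ce^{-cT}$.

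Let $\varepsilon_0<\min(c,a\theta)$, and suppose that the separation at time $t$ is at least $e^{-\varepsilon_0T}$. Then at some integer time $t_1\le t+\varepsilon_0T/a+C$, one of two things happens.

- We have $t_1\in(T-1,T]$ and $|v|\le r_0$. Then $\varphi^{t_1}\rho$ is near $\gamma([-1,0])$, so it enters $\Omega$ in bounded time.
- The size $|v|$ exceeds $r_0$ for the first time. The time spent in the cone tends to infinity with $T$. Hence every limit $(\rho_0,\rho_1)$ of such pairs $(\gamma(t_1-T),\varphi^{t_1}\rho)$, as $T\to\infty$, satisfies $\rho_1\in W^a(\rho_0)\setminus\{\rho_0\}$. So $\rho_1$ escapes. Since $\Omega$ is open, compactness again gives a bounded entry time.

As $\Omega$ is forward invariant, $\varphi^{t+\theta T}\rho\in\Omega$ for large $T$. ∎

*Proof of Corollary 3.* Increasing $a_0$ if necessary, we may assume that it is not an exponent. Take $a>\lambda_k$ close to $\lambda_k$. By the strong unstable manifold theorem [KH, §6.2], $W^a(\Gamma)$ is an immersed submanifold of smaller dimension than $W^{a_0}(\Gamma)$. Choose
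$$\gamma\subset W^{a_0}(\Gamma)\setminus W^a(\Gamma).$$

This trajectory escapes, and it is regular with the exponents of $\Gamma$. It has a dichotomy at rate $a$, because $\Gamma$ has one and dichotomies on a half-line persist under perturbations tending to zero [C, Lecture 4].

For $\rho_0\in\gamma\cup\Gamma$, the set $W^a(\rho_0)$ lies in $W^{a_0}(\Gamma)$ and meets $\Gamma$ at most in $\rho_0$. So Lemma 10 applies. Use Theorem 2 and let $a\downarrow\lambda_k$. ∎

## 7. Proof of Theorem 4

Let $\Gamma$ be the closed orbit. Since $\sigma$ is piecewise linear in $\beta$, the maximum in the theorem equals
$$\sigma_*=\max_{0\le\beta\le1/\lambda_{n-1}}\sigma(\kappa,\beta).$$
Corollary 3 gives $\Sigma_-\ge\sigma_*$. It remains to prove that $\Sigma_+\le\sigma_*$.

Let $u=hR(z)f$ with $\operatorname{supp}f\subset\{|x|\le R_1\}$, and let $\|u\|_*$ be as in (E2) with $R=R_1$. Fix a small $\epsilon$. Let $T=\beta\log(1/h)$, where $\beta$ and $N$ will be large. For each choice of $\gamma(0)\in\Gamma$, apply Proposition 8 to the periodic trajectory on $[-T,T]$.

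Fix $b_0\in C_c^\infty((-\frac12,\frac12)^{2n})$ equal to $1$ near $0$, and put
$$\mathfrak m=\sup_{\gamma(0)\in\Gamma}\|b_0^wW_0^*u\|.$$
Below, the constant $C$ in $\delta^{-C}$ is independent of $\epsilon$, $\beta$ and $N$.

**Step 1: reduction to the tube.** We claim that
$$\|u\|_*\le\delta^{-C}(\mathfrak m+\|f\|),\tag{9}$$
and that, for each fixed $b\in C_c^\infty(\mathcal B)$ supported in $\{|\xi|\ge1\}$,
$$\|b^wW_t^*u\|\le\delta^{-C}\|f\|+O(h^\infty)\|u\|_*.\tag{10}$$

Since $\Gamma$ is the whole trapped set, an orbit segment in $p^{-1}(E)\cap\{|x|\le R_1+3\}$ stays near $\Gamma$ except for bounded times at its ends. Let $W^u$ be the $n$-dimensional local unstable manifold of $\Gamma$. Put $t_2=C_0\log(1/\delta)$ with $C_0$ large. By hyperbolicity, each $\rho\in p^{-1}(E)\cap\{|x|\le R_1+2\}$ satisfies one of the following.

- (I) Its backward orbit reaches $|x|=R_1+3$ at some time $s\le t_2$.
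- (II) We have $d(\varphi^{-s}\rho,\Gamma)\le\delta^3$ for $s=t_2/2$. If $\rho$ is itself close to $\Gamma$, then also $d(\rho,W^u)\le\delta^3$.

Put $r=\delta^4e^{-Lt_2}$. This is a fixed power of $\delta$, so $r\ge h^{1/4}$ for small $\epsilon$. Let $a\in S_{1/4}$ be supported in the ball $B(\rho,r)$, and let $w=\operatorname{Op}(a)^*w_0$ with $\|w_0\|=1$. By Lemma 6, $U(-t)w$ is carried by $B(\varphi^{-t}\rho,\delta^3)$ for $0\le t\le s$.

Take $\chi_2\in C_c^\infty(M)$ equal to $1$ on $\{|x|\le R_1+4\}$. Then
$$\frac d{dt}\Big(e^{it\zeta}\langle\chi_2u,U(-t)w\rangle\Big)=-ie^{it\zeta}\langle f,U(-t)w\rangle+O(h^\infty)\|u\|_*.$$
At $t=s$, the inner product is $O(h^\infty)\|u\|_*$ in case (I), by (E2). In case (II) it is $O(\mathfrak m)+O(h^\infty)\|u\|_*$, by (a) and (c). Integrating gives
$$\|\operatorname{Op}(a)u\|\le\delta^{-C}(\mathfrak m+\|f\|)+O(h^\infty)\|u\|_*,$$
and the term $\mathfrak m$ is absent in case (I).

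Where $|p-E|\ge cr$, the elliptic estimate gives the same bound without $\mathfrak m$. A partition of unity with $O(r^{-2n})$ terms now proves (9), after absorbing the remainder.

For (10), note that $T_{\gamma(t)}W^u=F_t\{\xi=0\}$. Since $W^u$ is smooth, (a) shows that $\Phi_t(\operatorname{supp}b)$ lies within $o(1)$ of $\Gamma$ and at distance at least $\delta^{3/2}$ from $W^u$. Hence only the elliptic region and case (I) occur. Together with (c), this proves (10).

**Step 2: the model equation.** Write $y=(x_1,\dots,x_{n-1})$ and $Y=[-\frac12,\frac12]^{n-1}$. We regard functions on $Y\times\mathbb R$ as functions of $y$ with values in $L^2(\mathbb R_{x_n})$. For a large fixed $m_0$, put
$$|||F|||=\max_{|\alpha|\le m_0}\|(h\partial_y)^\alpha F\|_{L^2(Y\times\mathbb R)}.$$

Take $\vartheta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Set
$$b_1=\prod_{j=1}^n\vartheta(x_j)\vartheta(\xi_j),\qquad v(t)=e^{-it\zeta}b_1^wW_t^*u,\qquad F(t)=(D_t+A)v(t).$$
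The adjoint of the first identity in (d) gives
$$e^{it\zeta}F(t)=b_1^wW_t^*f-i(H_{q_0}b_1)^wW_t^*u+O(h^N)\|u\|_*.$$

The symbol $H_{q_0}b_1$ is a sum of two parts. One is supported in $\{|y|_\infty\ge1\}$ and is negligible on $Y\times\mathbb R$. The other is supported in $\{|\xi|\ge1\}$ and is controlled by (10). Applying $(\hbar\partial_y)^\alpha$ does not enlarge the supports of the symbols, and $h\le\hbar$. Therefore
$$|||F(t)|||\le Ce^{-\kappa t}\big(\delta^{-C}\|f\|+h^N\|u\|_*\big),\qquad|||v(t)|||\le Ce^{-\kappa t}\|u\|_*.\tag{11}$$

**Step 3: estimates for the dilation.** For $s\ge0$, the operator $e^{-isA}$ acts on functions on $Y\times\mathbb R$. It acts on polynomials in $y$ for all real $s$, by $e^{-isA}y^\alpha=e^{-\kappa_\alpha s}y^\alpha$. It commutes with the projection
$$\Pi G=\sum_{\kappa_\alpha<\kappa}\partial_y^\alpha G(0)\,\frac{y^\alpha}{\alpha!}.$$

Put $s_*=\lambda_{n-1}^{-1}\log(1/h)$. We claim that, for some $c>0$ and all $G$ with $|||G|||\le1$, the following bounds hold in $L^2(Y\times\mathbb R)$:
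$$\begin{aligned}e^{\kappa s}\|e^{-isA}G\|&\le Ch^{-\sigma_*},&&0\le s\le s_*,\\ e^{\kappa s}\|e^{-isA}\Pi G\|&\le Ch^{-\sigma_*}e^{-c(s_*-s)},&&s\le s_*,\\ e^{\kappa s}\|e^{-isA}(1-\Pi)G\|&\le Ch^{-\sigma_*}e^{-c(s-s_*)},&&s\ge s_*.\end{aligned}\tag{12}$$

For the first line, $\|e^{-isA}G\|$ is the norm of $G$ on $\{|y_j|\le e^{-\lambda_js}/2\}$. Apply Sobolev's inequality at scale $h$ in those variables for which $e^{-\lambda_js}<h$. This bounds the norm by
$$C\prod_{j<n}\min\big(1,h^{-1/2}e^{-\lambda_js/2}\big).$$
For $s=\beta'\log(1/h)$, this product times $e^{\kappa s}$ is exactly $h^{-\sigma(\kappa,\beta')}$.

For the other two lines, Sobolev's inequality gives $\sup_Y\|\partial_y^\alpha G\|\le Ch^{-|\alpha|-(n-1)/2}$. The Taylor monomial of index $\alpha$ therefore contributes at most
$$Ch^{-|\alpha|-(n-1)/2}e^{(\kappa-\kappa_\alpha)s}\le Ch^{-\sigma_*}e^{(\kappa-\kappa_\alpha)(s-s_*)}.$$
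Here we used
$$\kappa_\alpha\ge\kappa_0+|\alpha|\lambda_{n-1},\qquad\frac{\kappa-\kappa_0}{\lambda_{n-1}}+\frac{n-1}2=\sigma(\kappa,1/\lambda_{n-1})\le\sigma_*.$$
For $s\ge0$, the Taylor remainder of order $m$ obeys the same bound with $\kappa_\alpha$ replaced by $\kappa_0+m\lambda_{n-1}$. Choose $m$ so that this number exceeds $\kappa$, and take $m_0\ge m+n$. Since no $\kappa_\alpha$ equals $\kappa$, (12) follows.

**Step 4: conclusion.** We solve for $(1-\Pi)v$ from the past and for $\Pi v$ from the future:
$$(1-\Pi)v(0)=e^{-iTA}(1-\Pi)v(-T)+i\int_0^Te^{-isA}(1-\Pi)F(-s)\,ds,$$
$$\Pi v(0)=e^{iTA}\Pi v(T)-i\int_{-T}^0e^{-isA}\Pi F(-s)\,ds.$$
We also have $\|b_0^wW_0^*u\|\le C\|v(0)\|_{L^2(Y\times\mathbb R)}+O(h^\infty)\|u\|_*$. Hence (11) and (12) give
$$\mathfrak m\le Ch^{-\sigma_*}\Big(T\delta^{-C}\|f\|+\big(Th^N+e^{-c(T-s_*)}\big)\|u\|_*\Big).$$

Insert this into (9). For $\beta$ and $N$ large, the term containing $\|u\|_*$ is absorbed, leaving $\|u\|_*\le h^{-\sigma_*-C\epsilon}\|f\|$. Since $\epsilon$ is arbitrary, $\Sigma_+\le\sigma_*$. ∎

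## 8. Proof of Theorem 5

By continuity, we may assume that $\beta\lambda_1<2$ and that $\beta\lambda_j\ne1$ for all $j$. Let $T=\beta\log(1/h)$, take $\epsilon$ small and $N$ large, and apply Proposition 8 on $[-T,0]$.

Define $k\ge0$ and $\mathbf w(t)$ as in (4), but now with $w_n=1$. Let $w_j'=1$ for $j\le k$ and $w_j'=w_j(0)$ for $j>k$. Put
$$f=W_{-T}\phi_{\mathbf w(-T)},\qquad g=W_0\phi_{\mathbf w'}.$$

Propagate $f$ forward and $g$ backward, each for time $T/2$. Since $\beta\lambda_1<2$, all widths remain in $[h^{1-3\epsilon},1]$, so neither packet leaves the tube. By (c) and (d),
$$|\langle U(T)f,g\rangle|=\langle\phi_{\mathbf w(0)},\phi_{\mathbf w'}\rangle+O(h^{N-1})\ge h^{C\epsilon+\frac12\sum_j(\lambda_j\beta-1)_+}.\tag{13}$$

Take $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and put $\psi_h(z)=\psi((z-E)/\hbar)$. Let $f_m=W_{-T}D_{x_n}^m\phi_{\mathbf w(-T)}$. Each $f_m$ is bounded, and (d) gives
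$$\hbar^{-1}(P-E)f_m=\delta f_{m+1}+O(h^N).$$
By the spectral theorem,
$$\|(1-\psi_h(P))f_m\|\le\delta\|(1-\psi_h(P))f_{m+1}\|+O(h^N).$$
Iterating shows that $f=\psi_h(P)f+O(h^N)$. Stone's formula now gives
$$\langle U(T)f,g\rangle=\frac1{2\pi i}\int_{\mathbb R}e^{-iT(z-E)/h}\psi_h(z)\big\langle\big(R(z)-(P-z+i0)^{-1}\big)f,g\big\rangle\,dz+O(h^N).$$

Move the contour to $\operatorname{Im}z=-\kappa h$, using an almost analytic extension of $\psi$. In this strip $|\operatorname{Im}z|/\hbar\le\kappa\delta^2$, so $\bar\partial\psi_h=O(h^\infty|\operatorname{Im}z|)$. The first resolvent is $O(h^{-1-s_0})$ by hypothesis. The second continues as the $L^2$ resolvent, which has norm at most $|\operatorname{Im}z|^{-1}$. Therefore
$$|\langle U(T)f,g\rangle|\le C\hbar\,h^{-1-s_0}e^{-\kappa T}+O(h^N)=O(h^{\kappa\beta-s_0-2\epsilon}).$$
Comparing with (13) and letting $\epsilon\to0$ gives $s_0\ge\sigma(\kappa,\beta)$.

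If $\lambda_1=0$, then $\beta$ is arbitrary, which is a contradiction. Otherwise, take $\beta=1/\lambda_1$ and $\beta=2/\lambda_1$ to obtain the last assertion. ∎
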